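\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\pc}[2]{packing $(1^{#1},2^{#2})$-coloring}
\newcommand{\pch}[2]{packing $(1^{#1},2^{#2})$-choosable}

\begin{document}
\title{When finitely many $2$-colors suffice for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \pc{\ell}{k} uses $\ell$ ordinary colors and $k$ colors that may repeat only at distance at least $3$. Choi and Liu studied which classes of sparse graphs have such colorings with $k$ bounded, and settled this for planar graphs of given girth. We study the question for arbitrary planar graphs.

We prove that every planar graph can be partitioned into a graph of treewidth at most $9d-1$ and $3(d+1)$ sets whose vertices are pairwise at distance more than $d$. Both bounds have optimal order. It follows that the least $k$ for a planar graph can be approximated within a constant factor in polynomial time. It also follows that boundedness of $k$ is decidable for every planar class that is definable in monadic second-order logic and closed under deleting edges and splitting vertices.

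For $\ell=3$ we show that an absolute constant $k$ suffices for all planar graphs in which no two triangles share an edge. Thus the disproved Steinberg and strong Bordeaux conjectures become true after adding finitely many $2$-colors, with no condition on $5$-cycles. The list version holds for planar graphs without triangles and for planar graphs without $4$-cycles, although neither class is $3$-choosable. These results determine exactly which $2$-connected graphs can be forbidden to make $k$ bounded when $\ell=3$.

\medskip\noindent\emph{Keywords}: planar graph; packing coloring; treewidth; Steinberg's conjecture; list coloring
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. A vertex set is \emph{$d$-independent} if any two of its vertices are at distance more than $d$. A \emph{\pc{\ell}{k}} of $G$ is a partition of $V(G)$ into $\ell$ independent sets, the \emph{$1$-colors}, and $k$ $2$-independent sets, the \emph{$2$-colors}; parts may be empty. Let $\kappa_\ell(G)$ be the least $k$ for which $G$ has such a coloring. A class of graphs is \emph{$\ell$-bounded} if $\kappa_\ell$ is bounded on it. A graph is \emph{$H$-free} if it has no subgraph isomorphic to $H$, and two cycles are \emph{adjacent} if they have a common edge.

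Choi and Liu~\cite{CL} raised the problem of deciding when a $1$-color can be traded for finitely many $2$-colors. They showed that planar graphs are not $3$-bounded, and that planar graphs of girth at least $g$ are $2$-bounded exactly when $g\ge7$. Del\'epine~\cite{De} proved that $\kappa_3(G)=O(\sqrt n)$ for $n$-vertex planar graphs, and that deciding $\kappa_3(G)\le k$ for planar $G$ is NP-complete for each fixed $k\geq1$.

We take up the general problem for planar graphs. Our results concern whether $k$ can be bounded. We do not optimize constants, and we do not settle the questions in~\cite{CL} about the exact number of $2$-colors needed at girth $7$, $8$, and $9$.

\subsection{Packing coloring for planar graphs}

Our first result applies to all planar graphs, with no restriction on degrees. To \emph{split} a vertex is to replace it by two nonadjacent copies and give each of its edges to exactly one copy.

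\begin{thm}\label{thm:structure}
For every positive integer $d$, every planar graph $G$ has a vertex set $T$ with the following properties.
\begin{enumerate}[(a)]
\item $T$ is a union of $3(d+1)$ $d$-independent sets, and $G-T$ has treewidth at most $9d-1$.
\item After the edges of $G[T]$ are deleted, each vertex of $T$ can be split so that the resulting graph $\widehat G$ is planar and has treewidth at most $9d+8$.
\end{enumerate}
These objects, and the tree decompositions, can be found in polynomial time.
\end{thm}

For instance, nine $2$-colors reduce any planar graph to treewidth $17$. Both bounds in (a) must be linear in $d$, even if the other is allowed to be arbitrarily large. (See Examples~\ref{ex:width} and~\ref{ex:hex}.)

Baker's layering method~\cite{Ba} also deletes vertices to reach bounded treewidth, but a deleted layer may contain almost all neighbors of a vertex. Our proof adapts the tripod decomposition of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJMMUW}, which builds on work of Pilipczuk and Siebertz~\cite{PS}. We measure distances afresh from the boundary of each region, and we leave the last $d$ vertices of each leg undeleted. Distel, Hickingbotham, Seweryn, and Wood~\cite{DHSW} use related distance-controlled partitions for planar graphs of bounded degree.

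Part (b) lets us keep track of distances that pass through $T$. It shows that $\kappa_\ell$ is governed by graphs of bounded treewidth.

\begin{thm}\label{thm:reduction}
From every planar graph $G$ one can obtain, by deleting edges and splitting vertices, a planar graph $\widehat G$ of treewidth at most $26$ such that for every $\ell$,
\[
\kappa_\ell(\widehat G)\le\kappa_\ell(G)\le16\,\kappa_\ell(\widehat G)+15 .
\]
\end{thm}

\begin{cor}\label{cor:approx}
For each $\ell$, a polynomial-time algorithm finds a \pc{\ell}{k} of any planar graph $G$ with $k\le16\,\kappa_\ell(G)+15$.
\end{cor}

An additive term is unavoidable unless $\mathrm P=\mathrm{NP}$, because deciding whether $\kappa_3(G)=0$ is NP-complete for planar graphs~\cite{GJS}.

Call a class of planar graphs \emph{split-closed} if it contains every planar graph obtained from one of its members by deleting edges and splitting vertices. A lower bound on the girth is preserved by these operations, since a cycle in the new graph comes from a closed trail in the old one. So is being $H$-free when $H$ has diameter at most $2$, since the two copies of a split vertex are at distance at least $3$. This covers $C_3$, $C_4$, $C_5$, $K_4$, wheels, fans, and $K_{2,t}$.

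\begin{cor}\label{cor:decide}
There is an algorithm that takes $\ell$ and a monadic second-order sentence whose planar models form a split-closed class, and decides whether this class is $\ell$-bounded. In particular, $\ell$-boundedness is decidable for planar classes given by a girth condition and finitely many forbidden subgraphs of diameter at most $2$.
\end{cor}

\subsection{Packing coloring without adjacent triangles}

For $\ell=3$ we give an explicit answer. Planar graphs are $3$-colorable if they have no triangles (Gr\"otzsch~\cite{Gr}), or if their triangles are very far apart (Dvo\v r\'ak, Kr\'al', and Thomas~\cite{DKT}). Steinberg conjectured that it is enough to forbid $4$-cycles and $5$-cycles. The strong Bordeaux conjecture of Borodin and Raspaud~\cite{BR} stated that it is enough to forbid adjacent triangles and $5$-cycles. Cohen-Addad, Hebdige, Kr\'al', Li, and Salgado~\cite{CHKLS} disproved both. Finitely many $2$-colors repair both conjectures, under a weaker hypothesis.

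\begin{thm}\label{thm:triangles}
Every planar graph without adjacent triangles has a \pc{3}{1606}.
\end{thm}

Let $K_4^-$ be $K_4$ with one edge deleted. Together with Example~\ref{ex:wheel}, the theorem gives two characterizations.

\begin{cor}\label{cor:char}
For a $2$-connected graph $H$, the $H$-free planar graphs are $3$-bounded if and only if $H$ is $C_3$, $C_4$, or $K_4^-$. For a set $\mathcal C$ of cycle lengths, the planar graphs with no cycle of length in $\mathcal C$ are $3$-bounded if and only if $\mathcal C$ contains $3$ or $4$.
\end{cor}

The closest earlier result that we know concerns improper coloring. Choi, Liu, and Oum~\cite{CLO} characterized the cycle lengths to be forbidden in that setting. In particular, they showed that $C_4$-free planar graphs can be partitioned into two independent sets and a graph of bounded maximum degree.

\subsection{Packing choosability for planar graphs}

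Suppose each vertex has a list of $\ell$ $1$-colors and $k$ $2$-colors, drawn from two disjoint palettes. The graph is \emph{\pch{\ell}{k}}~\cite{CL} if one can always choose colors from the lists so that the class of each $i$-color is $i$-independent.

Choi and Liu showed that no number of $2$-colors makes up for the failure of $4$-choosability in planar graphs. Voigt found planar graphs that are not $3$-choosable, both without triangles~\cite{V95} and without $4$-cycles and $5$-cycles~\cite{V07}. In contrast, these two failures can be repaired.

\begin{thm}\label{thm:list}
Every planar graph in which no triangle is adjacent to a $4$-cycle is \pch{3}{1606}.
\end{thm}

Here it is not enough to forbid adjacent triangles. (See Example~\ref{ex:list}.) We obtain the list analogues of Corollary~\ref{cor:char} and of the girth classification in~\cite{CL}.

\begin{cor}\label{cor:list}
\begin{enumerate}[(a)]
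\item For a $2$-connected graph $H$, there is a $k$ such that every $H$-free planar graph is \pch{3}{k} if and only if $H$ is $C_3$ or $C_4$.
\item The least $g$ such that, for some $k$, every planar graph of girth at least $g$ is \pch{\ell}{k} is $7$ for $\ell=2$, is $4$ for $\ell\in\{3,4\}$, and is $3$ for $\ell\ge5$.
\end{enumerate}
\end{cor}

Section~\ref{sec:ex} contains the examples. Theorem~\ref{thm:structure} and its consequences are proved in Section~\ref{sec:structure}. Theorem~\ref{thm:triangles} is proved in Section~\ref{sec:triangles}, and the list results in Section~\ref{sec:list}. Section~\ref{sec:open} collects open questions.

\section{Examples}\label{sec:ex}

The first two examples show that the bounds in Theorem~\ref{thm:structure}(a) have the right order.

\begin{example}\label{ex:width}
Let $d\ge6$ and $m=\lfloor (d+2)/4\rfloor$. Take $k+1$ copies of the $m\times m$ grid, and join a new vertex to one corner of each.
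\end{example}

This planar graph has diameter at most $4m-2\le d$. A union of $k$ $d$-independent sets therefore has at most $k$ vertices and misses one of the grids. Deleting it leaves treewidth at least $m$, however large $k$ is.

\begin{example}\label{ex:hex}
Take a square grid with $(d+1)m$ rows and columns, and add one diagonal to each square, all in the same direction.
\end{example}

Let $T$ be a union of $d$ $d$-independent sets. Then $T$ contains no path on $d+1$ vertices. Divide the rows into $m$ bands of $d+1$ rows. No path in $T$ crosses a band from top to bottom, so by the Hex lemma~\cite{Ga} each band contains a left-to-right path avoiding $T$. In the same way we find $m$ disjoint top-to-bottom paths avoiding $T$. The unions of one path of each kind form a bramble of order at least $m$. Hence deleting $T$ leaves treewidth at least $m-1$~\cite{ST}, and $m$ is arbitrary.

The other two examples show that the hypotheses of Theorems~\ref{thm:triangles} and~\ref{thm:list} are needed. The case $r=3$ of the next one is from~\cite{CL}.

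\begin{example}\label{ex:wheel}
Let $r\ge3$ be odd. Obtain $O(r,k)$ from a star with $k+1$ leaves by joining each leaf to all vertices of $k+1$ new disjoint $r$-cycles.
\end{example}

In a \pc{3}{k} of this planar graph, some leaf of the star has a $1$-color. One of the cycles joined to that leaf has no $2$-color, so an odd wheel is properly $3$-colored. This is impossible, so $\kappa_3(O(r,k))>k$. The graph $O(3,k)$ has no $2$-connected subgraph with five or more vertices, and $O(5,k)$ is $K_4$-free.

\begin{example}\label{ex:list}
Let $J$ consist of the $4$-cycles $a_1a_2b_2b_1$ and $a_3a_4b_4b_3$ and the edge $a_2b_3$. Take $9(2k+1)$ copies of $J$, a vertex $u$ adjacent to every $a_i$, and a vertex $v$ adjacent to every $b_i$. Take $k+1$ copies of the resulting graph, and add a vertex adjacent to all copies of $u$ and $v$.
\end{example}

This graph is planar and its triangles are edge-disjoint. We show that it is not \pch{3}{k}. On $J$, give the list $\{x,y\}$ to $a_2,b_3$, the list $\{x,z\}$ to $a_1,b_4$, the list $\{z,t\}$ to $b_1,a_4$, and the list $\{t,x\}$ to $b_2,a_3$. The two $4$-cycles force $a_2$ and $b_3$ to have color $y$, so $J$ cannot be colored from these lists.

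Give each $u$ the $1$-colors $1,2,3$ and each $v$ the $1$-colors $4,5,6$. For each pair $u,v$ and each $(\alpha,\beta)\in\{1,2,3\}\times\{4,5,6\}$, choose $2k+1$ of their copies of $J$, and in them add $\alpha$ to the list of each $a_i$ and $\beta$ to the list of each $b_i$. The last vertex gets any three $1$-colors, and all vertices get the same $k$ $2$-colors. In a coloring from these lists, some pair $u,v$ receives $1$-colors $\alpha,\beta$. At most $2k$ vertices of $N(u)\cup N(v)$ have $2$-colors. So one of the copies of $J$ chosen for $(\alpha,\beta)$ is colored from its original lists, a contradiction.

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

\subsection{The decomposition}

We may assume that $G$ has at least four vertices. Extend $G$ to a plane triangulation $G^+$ on the same vertex set, and call the faces of $G^+$ \emph{tiles}. We will mark each vertex as \emph{kept} or \emph{removed}, and $T$ will be the set of removed vertices.

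A \emph{region} is a closed disc $\Delta$ bounded by a cycle $C$ of $G^+$, together with a partition of $V(C)$ into three nonempty subpaths $P_1,P_2,P_3$ of $C$. We process regions recursively. When we reach a region, the vertices of $C$ are marked, those inside $\Delta$ are not, and
\begin{equation}\label{eq:inv}
\text{each $P_i$ contains at most $2d$ kept vertices.}
\end{equation}
The first region is bounded by the outer triangle, whose three vertices are kept.

To process $\Delta$, let $h(x)$ be the distance from $x$ to $C$ in $G^+$. For each vertex $x$ inside $\Delta$, choose a neighbor $y$ with $h(y)=h(x)-1$. Following these choices gives a path from each vertex of $\Delta$ to $C$. Label the vertex $i$ if its path ends in $P_i$. By Sperner's lemma, some tile $\tau=x_1x_2x_3$ in $\Delta$ has label $i$ at $x_i$ for each $i$. Let the \emph{leg} $Q_i$ be the path from $x_i$, and let the \emph{foot} $q_i$ be its end in $P_i$; possibly $x_i=q_i$. The legs are disjoint, since their labels differ. Mark a vertex $x$ on a leg as kept if $1\le h(x)\le d$, and as removed if $h(x)>d$.

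Read indices modulo $3$. Let $C_i$ be the union of $Q_i$, $Q_{i+1}$, the edge $x_ix_{i+1}$, and the arc of $C$ from $q_i$ to $q_{i+1}$ that avoids $q_{i+2}$. If $C_i$ is a single edge, discard it. Otherwise $C_i$ is a cycle bounding a disc $\Delta_i\subseteq\Delta$. The discs $\Delta_i$ and the tile $\tau$ cover $\Delta$ and have disjoint interiors.

The set $V(C_i)$ is partitioned into a subpath of $P_i$, a subpath of $P_{i+1}$, and a path formed by the vertices of $Q_i\cup Q_{i+1}$ not on $C$. The last path has at most $2d$ kept vertices. If it is empty, divide one of the other two paths into two. Thus each $\Delta_i$ is a region satisfying~\eqref{eq:inv}, and we make it a \emph{child} of $\Delta$.

Children have fewer tiles than their parent, so the recursion ends after linearly many steps. Each inner tile is chosen as $\tau$ in exactly one region, and each vertex is marked exactly once. The regions form a rooted tree. If a vertex lies on the boundary of a child, then it lies on the boundary of the parent or was marked in the parent.

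\begin{claim}
$T$ is a union of $3(d+1)$ $d$-independent sets.
\end{claim}
\begin{proof}
If $x$ is removed from the leg $Q_i$ of some region, give it the color $(i,\,h(x)\bmod(d+1))$, where $h$ is taken in that region. Let $x$ and $y$ be distinct vertices of the same color. If they were removed in the same region, then they lie on the same leg, so $|h(x)-h(y)|\ge d+1$. Their distance is then at least $d+1$.

Otherwise, name them so that the region $\Delta$ in which $x$ was removed is not an ancestor of the region in which $y$ was removed. Then $y$ is not in the interior of $\Delta$. Every $x,y$-path in $G^+$ meets the boundary of $\Delta$, so it has length at least $h(x)>d$.
\end{proof}

\begin{claim}\label{cl:tw}
$G-T$ has treewidth at most $9d-1$.
\end{claim}
\begin{proof}
Let the bag of a region consist of the kept vertices on its boundary and on its legs. By~\eqref{eq:inv}, it has at most $6d+3d$ vertices. Each edge of $G-T$ lies on an inner tile, so its ends lie in the bag of the region where that tile is chosen. If a bag contains a vertex $x$, then so does the bag of the parent, unless the region is the root or $x$ was marked in it. So the bags containing $x$ form a subtree.
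\end{proof}

This proves (a). For (b), delete the edges of $G[T]$. Let $t$ be a vertex removed from the leg $Q_i$ of a region $\Delta$. Then $t$ lies on the boundaries of exactly two children, $\Delta_{i-1}$ and $\Delta_i$, and every edge at $t$ lies in one of these closed discs. Give the edges that lie in $\Delta_i$ to one copy of $t$, and the other edges to the second copy. The edges of each copy are consecutive around $t$, so the resulting graph $\widehat G$ is planar.

Every region $\Delta'$ with $t$ on its boundary is a descendant of exactly one of $\Delta_{i-1}$ and $\Delta_i$, where a region counts as its own descendant. Let $t_{\Delta'}$ be the corresponding copy of $t$. Say that $t$ is \emph{exposed} in $\Delta'$ if it is a foot of $\Delta'$ or an end of one of the three boundary paths of $\Delta'$.

\begin{claim}
$\widehat G$ has treewidth at most $9d+8$.
\end{claim}
\begin{proof}
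To the bag of each region $\Delta'$ from Claim~\ref{cl:tw}, add $t_{\Delta'}$ for each removed vertex $t$ exposed in $\Delta'$. This adds at most nine vertices.

Fix a copy of $t$, say the one belonging to $\Delta_i$. An edge $ty$ given to this copy lies on a tile in $\Delta_i$. Consider the descendant of $\Delta_i$ in which this tile is chosen. There $t$ is a vertex of the chosen tile and lies on the boundary, so it is a foot. Hence that bag contains both $y$ and the copy of $t$. Using any tile of $\Delta_i$ at $t$, we also see that the copy lies in some bag.

If $t$ is on the boundary of a region and is not exposed, then it is on the boundary of exactly one child. If $t$ is exposed, then it is an end of a boundary path in every child that contains it. So, descending from $\Delta_i$, there is a unique first region in which $t$ is exposed, and the bags containing this copy form a subtree rooted there.
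\end{proof}

Every step above takes polynomial time, so Theorem~\ref{thm:structure} is proved. \qed

\subsection{Consequences}

A set $S\subseteq V(G)$ is \emph{$s$-sparse} if every vertex of $G$ has at most $s$ neighbors in $S$. Let $\lambda_\ell(G)$ be the least $s$ for which $G$ has an $s$-sparse set $S$ with $G-S$ $\ell$-colorable. A union of $k$ $2$-independent sets is $k$-sparse, so $\lambda_\ell(G)\le\kappa_\ell(G)$. The following lemma gives a converse for planar graphs.

\begin{lemma}\label{lem:sparse}
Let $S$ be an $s$-sparse set in a planar graph $G$. The graph on $S$ that joins vertices at distance at most $2$ in $G$ is $(8s+5)$-degenerate. Thus $S$ can be colored greedily from any lists of $8s+6$ $2$-colors.
\end{lemma}
\begin{proof}
We may assume $s\ge1$. Let $U\subseteq S$ be nonempty, and put $m_w=|N(w)\cap U|$ for each vertex $w$. We count the pairs in $U$ at distance at most $2$.

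The pairs that are adjacent, or have a common neighbor $w\notin U$ with $m_w=2$, form a planar graph on $U$. There are fewer than $3|U|$ of them.

Let $Z$ be the set of vertices $w\notin U$ with $m_w\ge3$. The edges between $Z$ and $U$ form a bipartite planar graph, so $\sum_{w\in Z}(m_w-2)\le2|U|$. Since $\binom m2\le(m-2)(m+3)/2$ for $m\ge3$, at most $(s+3)|U|$ pairs have a common neighbor in $Z$.

Finally, $\sum_{w\in U}m_w\le6|U|$, so at most $3(s-1)|U|$ pairs have a common neighbor in $U$. The total is less than $(4s+3)|U|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Theorem~\ref{thm:structure} with $d=2$. Two vertices at distance $1$ or $2$ in $\widehat G$ come from distinct vertices that are at most as far apart in $G$. So every packing coloring of $G$ gives one of $\widehat G$, and $\kappa_\ell(\widehat G)\le\kappa_\ell(G)$.

Let $\widehat S$ be an $s$-sparse set in $\widehat G$ such that $\widehat G-\widehat S$ is $\ell$-colorable. Let $S$ consist of the vertices of $\widehat S$ that belong to $G-T$. Each vertex of $G$ has at most two copies, so $S$ is $2s$-sparse in $G$. Use nine $2$-colors on $T$, and $16s+6$ further $2$-colors on $S$ by Lemma~\ref{lem:sparse}. The graph $G-T-S$ is a subgraph of $\widehat G-\widehat S$, so it is $\ell$-colorable. Therefore
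\begin{equation}\label{eq:red}
\kappa_\ell(G)\le16\,\lambda_\ell(\widehat G)+15\le16\,\kappa_\ell(\widehat G)+15. 
\end{equation}
This is the second inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
For each $s\le|V(G)|$, we can search for $\widehat S$ and an $\ell$-coloring of $\widehat G-\widehat S$ by dynamic programming on the tree decomposition of $\widehat G$. A state records, for each vertex of a bag, its color or its membership in $\widehat S$, and the number of its neighbors in $\widehat S$ counted so far. There are at most $((\ell+1)(s+1))^{27}$ states per bag. Take the least feasible $s$, which is at most $\kappa_\ell(G)$, and color $G$ as in the previous proof.
\end{proof}

Cost monadic second-order logic extends monadic second-order (MSO) logic by atoms $|Y|\le N$. Here $N$ is a single integer parameter, and these atoms may occur only positively. Colcombet and L\"oding~\cite{CoL} proved that, given such a sentence about finite labeled trees, one can decide whether some value of $N$ makes it true in all trees.

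\begin{proof}[Proof of Corollary~\ref{cor:decide}]
Let $\mathcal G$ be the class. By~\eqref{eq:red} and $\lambda_\ell\le\kappa_\ell$, it is $\ell$-bounded if and only if $\lambda_\ell$ is bounded on its members of treewidth at most $26$. Graphs of treewidth at most $26$ can be encoded by finite labeled trees, with each vertex represented by its own node, so that MSO statements about the graph translate effectively into MSO statements about the tree~\cite{CE}. Planarity and $\ell$-colorability are MSO-definable. Now apply the theorem of Colcombet and L\"oding to the following sentence: if the tree encodes a graph $G\in\mathcal G$, then there is a set $S$ such that $G-S$ is $\ell$-colorable and, for every vertex $v$, some set $Y\supseteq N(v)\cap S$ satisfies $|Y|\le N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:triangles}}\label{sec:triangles}

By Lemma~\ref{lem:sparse}, Theorem~\ref{thm:triangles} follows from part (a) of the next result. Part (b) is used in Section~\ref{sec:list}.

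\begin{thm}\label{thm:sparse}
Let $G$ be a planar graph without adjacent triangles.
\begin{enumerate}[(a)]
\item $G$ has a $200$-sparse set $S$ such that $G-S$ is $3$-colorable.
\item If no triangle of $G$ is adjacent to a $4$-cycle, then $G$ has a $200$-sparse set $S$ such that $G-S$ is $2$-degenerate.
\end{enumerate}
\end{thm}

We prove the two parts together. Fix one of them, call a set $S$ as in its conclusion \emph{good}, and let $G$ be a counterexample with the fewest vertices. A vertex is \emph{big} if its degree in $G$ exceeds $200$, and \emph{small} otherwise. Sparseness needs to be checked only at big vertices. Since $G$ has no adjacent triangles,
\begin{equation}\label{eq:match}
\text{for every vertex $z$, each vertex of $N(z)$ has at most one neighbor in $N(z)$.}
\end{equation}

\subsection{Reducible Configurations}

\begin{lemma}\label{lem:basic}
$G$ has minimum degree at least $3$, and every small vertex has a big neighbor.
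\end{lemma}
\begin{proof}
Let $x$ be a small vertex and let $S$ be good in $G-x$. If $x$ has degree at most $2$, then $S$ is good in $G$. If $x$ has no big neighbor, then $S\cup\{x\}$ is good in $G$.
\end{proof}

Let $u$ and $v$ be vertices, possibly equal. A set $W\subseteq V(G)-\{u,v\}$ is a \emph{$(u,v)$-strip} if every vertex of $W$ is adjacent to $u$ or $v$ and, when $u\ne v$, the graph $G[W\cup\{u,v\}]+uv$ is planar.

\begin{lemma}\label{lem:strip}
Let $W$ be a $(u,v)$-strip.
\begin{enumerate}[(a)]
\item Every assignment of colors from $\{1,2,3\}$ to $u$ and $v$ extends to $W$ so that no edge of $G[W\cup\{u,v\}]$ with an end in $W$ is monochromatic.
\item If no triangle of $G$ is adjacent to a $4$-cycle, then every nonempty $W'\subseteq W$ contains a vertex with at most two neighbors in $W'\cup\{u,v\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u=v$, then $G[W]$ has maximum degree at most $1$ by~\eqref{eq:match}, and both statements are clear. Let $u\ne v$.

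Consider a cycle in $G[W]$, and label each of its vertices by a neighbor in $\{u,v\}$. Four vertices with labels $u,v,u,v$ in cyclic order would give a subdivision of $K_{3,3}$ in $G[W\cup\{u,v\}]+uv$. So the vertices of each label are consecutive. By~\eqref{eq:match}, each label occurs at most twice. The cycle is not a triangle, as two of its vertices with the same label would span an edge in two triangles. Hence it is a $4$-cycle labeled $u,u,v,v$, and it is adjacent to a triangle. So $G[W]$ is bipartite, and in case (b) it is a forest.

(a) If $u$ and $v$ have the same color, use the other two colors on $W$. So let $u$ have color $1$ and $v$ have color $2$. The set $Z$ of common neighbors of $u$ and $v$ in $W$ is independent, since $G$ has no adjacent triangles. Let $Y$ be one side of a bipartition of $G[W]$. Use color $3$ on $Z$ and on the vertices of $Y$ with no neighbor in $Z$; these form an independent set. Use color $2$ on the other neighbors of $u$ in $W$, and color $1$ on the other neighbors of $v$ in $W$.

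Suppose two adjacent vertices have color $2$. One of them is in $Y$, so it also has a neighbor in $Z$. It then has two neighbors in $N(u)$, contrary to~\eqref{eq:match}. The same argument applies to color $1$.

(b) Suppose every vertex of $W'$ has at least three neighbors in $W'\cup\{u,v\}$. Then the forest $G[W']$ has two leaves $c$ and $c'$, and each is adjacent to both $u$ and $v$. The neighbor $y$ of $c$ in $W'$ is adjacent to $u$, say. Now the triangle $ucy$ is adjacent to the $4$-cycle $ucvc'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reducible}
There do not exist a big vertex $v$ and disjoint sets $X,W_1,\dots,W_m$ of small vertices such that, with $W=W_1\cup\dots\cup W_m$, the following hold.
\begin{enumerate}[(i)]
\item The vertex $v$ has at most $200$ neighbors outside $W$.
\item No big vertex other than $v$ has a neighbor in $X$.
\item Each $W_j$ is a $(u_j,v)$-strip for some $u_j\notin X\cup W$, and all neighbors of its vertices lie in $W_j\cup X\cup\{u_j,v\}$.
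\end{enumerate}
\end{lemma}
\begin{proof}
By (i), $W$ is nonempty. So $G-X-W$ has a good set $S'$. The set $S=S'\cup X$ is $200$-sparse in $G$, by (i) at $v$ and by (ii) at the other big vertices. In $G-S$, each $W_j$ has no outside neighbors other than $u_j$ and $v$.

In case (a), Lemma~\ref{lem:strip}(a) extends a $3$-coloring of $G-X-W-S'$ to each $W_j$; if $u_j$ or $v$ lies in $S'$, give it an arbitrary color for this purpose. In case (b), Lemma~\ref{lem:strip}(b) shows that every subgraph of $G-S$ meeting $W$ has a vertex of degree at most $2$. So $S$ is good in $G$, a contradiction.
\end{proof}

\subsection{Counting}

We now find the configuration of Lemma~\ref{lem:reducible}. The first step resembles the region decompositions of Alber, Fellows, and Niedermeier~\cite{AFN}.

By Lemma~\ref{lem:basic}, $G$ has a big vertex. Let the \emph{poles} be the big vertices, together with at most two small vertices chosen so that the number $r$ of poles is at least $3$. For each non-pole, choose an edge of $G$ joining it to a big vertex. These edges form a spanning forest $F$ of $r$ stars, one centered at each pole. We call these stars \emph{cells}.

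Extend $G$ to a plane triangulation $G^+$ on the same vertex set, and again call its faces tiles. Adjacency of vertices still refers to $G$. Let $D$ be the dual of $G^+$ with the edges dual to $F$ deleted. Since $F$ is a forest, $D$ is connected and has one face for each cell. The vertices of a tile lie in cells whose faces are incident with that tile.

Repeatedly delete vertices of degree $1$ from $D$, and then suppress the vertices of degree $2$. Since $r\ge3$, the result is a connected cubic plane multigraph $D_0$ with $r$ faces. We call its vertices \emph{branch tiles}. By Euler's formula, the face lengths of $D_0$ sum to $6r-12$. So at least three faces have length at most $5$, and one of them belongs to a big vertex. Fix this vertex $v$.

Consider an edge $e$ of $D_0$ on the face of $v$. Let $u=u_e$ be the pole of the face on the other side of $e$. Thus $u=v$ exactly when $e$ is a bridge. Let $\Sigma_e$ be the set of tiles that are inner vertices of the path of $D$ corresponding to $e$, or lie in trees hanging from these inner vertices. We ignore $e$ if $\Sigma_e$ is empty. Every vertex of a tile in $\Sigma_e$ lies in the cell of $u$ or of $v$.

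Exactly two edges of $D$ leave $\Sigma_e$, and they lead to the ends of $e$. They are dual to edges $ab$ and $a'b'$ of $G^+$, where $a,a'$ lie in the cell of $u$ and $b,b'$ lie in the cell of $v$. Let $Q_e$ be the set of non-poles among $a,a',b,b'$. Let $I_e$ be the set of non-poles all of whose incident tiles lie in $\Sigma_e$. The vertices $a,a',b,b'$ lie on branch tiles, so they are not in $I_e$.

A non-pole is incident with exactly one edge of $F$, so the tiles around it form a path in $D$. If this path contains tiles both in and outside $\Sigma_e$, then the vertex lies in $Q_e$. Hence
\begin{equation}\label{eq:tiles}
\text{every vertex of a tile in $\Sigma_e$ lies in $I_e\cup Q_e\cup\{u,v\}$.}
\end{equation}
In particular, this set contains all neighbors of the vertices of $I_e$. Each vertex of $I_e$ is adjacent to $u$ or $v$. If $u\ne v$, then $u,a,b,v$ span a $u,v$-path in $G^+$ that avoids $I_e$. So $I_e$ and all its subsets are $(u,v)$-strips.

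\begin{claim}\label{cl:common}
Let $u\ne v$ and let $p$ be a non-pole. Then $p$ and $v$ have at most four common neighbors in $I_e$, and at most two unless $p=a=a'$. Similarly, $p$ and $u$ have at most four common neighbors in $I_e$, and at most two unless $p=b=b'$.
\end{claim}
\begin{proof}
By symmetry we prove the first statement. Let $y_1,\dots,y_t$ be the common neighbors in cyclic order around $v$, and assume $t\ge3$. The paths $vy_ip$ divide the sphere into $t$ open \emph{sectors}. Both tiles at each edge of these paths lie in $\Sigma_e$. Since $e$ is not a bridge, $D-\Sigma_e$ is connected. So all tiles outside $\Sigma_e$ lie in one sector. Call this sector and the sector containing $u$ \emph{bad}.

If $p\ne a$, then $a$ lies on none of the paths. Since $a$ is on a branch tile and is equal or adjacent to $u$, the two bad sectors then coincide. The same holds if $p\ne a'$. So it suffices to show that each $y_i$ is on the boundary of a bad sector.

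Suppose that neither sector at $y_i$ is bad. Let $R$ be the open disc bounded by $vy_{i-1}py_{i+1}$ that contains $y_i$. Every vertex in $R$ has all its tiles in $\Sigma_e$, so it belongs to $I_e$. It is not adjacent to $u$, so it is adjacent to $v$. Thus all vertices in the closure of $R$, other than $v$ and $p$, lie in $N(v)$.

By Lemma~\ref{lem:basic}, $y_i$ has a neighbor $y\notin\{v,p\}$, and $y\in N(v)$. The vertex $y$ is not adjacent to $p$, since otherwise $y_iy$ lies in two triangles. Hence $y\notin\{y_{i-1},y_{i+1}\}$, so $y\in R$. By Lemma~\ref{lem:basic} again, $y$ has a neighbor $y'\notin\{v,y_i\}$. Then $y'\ne p$, so $y'\in N(v)$. This contradicts~\eqref{eq:match}.
\end{proof}

Next we cut most of $I_e$ away from $Q_e$. The cut must use only vertices that have no big neighbor other than $v$.

\begin{claim}\label{cl:cut}
$I_e$ has a partition into sets $A_e,X_e,W_e$ such that $|A_e|+|X_e|\le36$, no big vertex other than $v$ has a neighbor in $X_e$, and no edge joins $W_e$ to $Q_e\cup A_e$.
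\end{claim}
\begin{proof}
If $u=v$, let $A_e=\emptyset$ and let $X_e$ consist of the vertices of $I_e$ with a neighbor in $Q_e$. Then $|X_e|\le4$ by~\eqref{eq:match}, and we are done by~\eqref{eq:tiles}.

Let $u\ne v$. By~\eqref{eq:match}, the components of $G[I_e\cap N(u)]$ have at most two vertices. Let $A_e$ be the union of those components that have a neighbor in $Q_e$. Let $X_e$ consist of the vertices of $I_e-N(u)$ with a neighbor in $Q_e\cup A_e$, and let $W_e$ be the rest of $I_e$. By construction, no edge joins $W_e$ to $Q_e\cup A_e$. By~\eqref{eq:tiles}, the only big neighbor of a vertex of $X_e$ is $v$.

By~\eqref{eq:match}, each vertex of $Q_e\cap\{a,a'\}$ accounts for at most one vertex of $A_e$. By Claim~\ref{cl:common}, the vertices of $Q_e\cap\{b,b'\}$ together have at most four neighbors in $I_e\cap N(u)$, so they account for at most eight vertices of $A_e$. Hence $|A_e|\le10$.

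We have $X_e\subseteq I_e\cap N(v)$. By~\eqref{eq:match}, the vertices of $Q_e\cap\{b,b'\}$ together have at most two neighbors in this set. By Claim~\ref{cl:common}, those of $Q_e\cap\{a,a'\}$ together have at most four, and each vertex of $A_e$ has at most two. Hence $|X_e|\le2+4+20=26$.
\end{proof}

Let $X=\bigcup_e X_e$ and $W=\bigcup_e W_e$, where $e$ ranges over the at most five edges on the face of $v$. The sets $I_e$ are pairwise disjoint. By~\eqref{eq:tiles} and Claim~\ref{cl:cut}, conditions (ii) and (iii) of Lemma~\ref{lem:reducible} hold for $X$ and the sets $W_e$.

Each neighbor of $v$ shares a tile with $v$. This tile is a branch tile on the face of $v$, or it lies in $\Sigma_e$ for an edge $e$ on that face. So by~\eqref{eq:tiles}, a neighbor of $v$ outside $W$ is a vertex of one of at most five branch tiles, or is some $u_e$, or lies in some $A_e\cup X_e$. There are at most $15+5+5\cdot36=200$ such vertices. Thus (i) holds as well, contrary to Lemma~\ref{lem:reducible}. This proves Theorem~\ref{thm:sparse}, and with it Theorem~\ref{thm:triangles}. \qed

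\begin{proof}[Proof of Corollary~\ref{cor:char}]
A graph that is $C_3$-free, $C_4$-free, or $K_4^-$-free has no adjacent triangles, so Theorem~\ref{thm:triangles} applies. Every other $2$-connected graph $H$ is $K_4$ or has at least five vertices, so $O(5,k)$ or $O(3,k)$ is $H$-free for all $k$. All cycles of $O(3,k)$ have length $3$ or $4$.
\end{proof}

\section{List version}\label{sec:list}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Two adjacent triangles contain a $4$-cycle adjacent to both, so the graph has no adjacent triangles. Take $S$ from Theorem~\ref{thm:sparse}(b). Color $G-S$ greedily from the lists of three $1$-colors, and color $S$ from the lists of $2$-colors by Lemma~\ref{lem:sparse}.
\end{proof}

The case $\ell=2$ needs only a short argument.

\begin{lemma}\label{lem:seven}
Every planar graph $G$ of girth at least $7$ has a $5$-sparse set $S$ such that $G-S$ is a forest. In particular, $G$ is \pch{2}{46}.
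\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample to the first statement, and now call a vertex big if its degree is at least $6$. As in Lemma~\ref{lem:basic}, $G$ has minimum degree at least $2$, and every other vertex has a big neighbor. Assign each vertex that is not big to one big neighbor. This partitions $G$ into stars with big centers.

Each neighbor of a center $v$ either lies outside the star of $v$, or has a neighbor outside it. So at least six edges leave each star. No two edges join the same two stars, since they would lie on a cycle of length at most $6$. Contracting the stars gives a simple planar graph of minimum degree at least $6$, which is impossible. The second statement follows from Lemma~\ref{lem:sparse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
(a) Theorem~\ref{thm:list} handles $C_3$ and $C_4$, and Example~\ref{ex:list} rules out $K_4^-$. Corollary~\ref{cor:char} rules out every other $H$.

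(b) For $\ell=2$, use Lemma~\ref{lem:seven} and the graphs of girth $6$ from~\cite{CL} that have no \pc{2}{k}. For $\ell=3$, use Theorem~\ref{thm:list} and Example~\ref{ex:wheel}. For $\ell=4$, triangle-free planar graphs are $3$-degenerate, and for each $k$ there is a planar graph that is not \pch{4}{k}~\cite{CL}. For $\ell\ge5$, planar graphs are $5$-choosable by Thomassen's theorem~\cite{Th}.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{itemize}
\item How many $2$-colors are really needed in Theorems~\ref{thm:triangles} and~\ref{thm:list}? At least one is needed in each. Does one suffice to color planar graphs with no $4$-cycles and no $5$-cycles?

\item Is $\ell$-boundedness decidable for planar graphs avoiding an arbitrary finite family of subgraphs? Splitting a vertex can create a longer cycle, so Corollary~\ref{cor:decide} does not cover, for example, $C_8$-free graphs.

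\item Does Theorem~\ref{thm:structure}(a) hold, with other constants, for every minor-closed class that excludes an apex graph? Such an exclusion is necessary when $d\ge2$, as one sees by adding a universal vertex to many disjoint large grids.
\end{itemize}

\end{document}
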